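# Positivity of the Casimir Entropy of Electromagnetic Thin Sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Negative Casimir interaction entropies are commonly expected to be compensated by the self-entropies of the bodies. The self-entropy of one flat plasma sheet is indeed positive, but that of a spherical shell of the same material has repeatedly been reported to be negative at weak coupling. Here we show that the entropy of plasma sheets of any shape is a nonincreasing function of the coupling, so that it is smallest for the perfect conductor. We deduce that the total entropy of any number of parallel sheets, and the self-entropy of the spherical shell, are positive at all temperatures and couplings, and we give optimal coupling-independent lower bounds. For any finite collection of smooth closed sheets, the total entropy is positive at all temperatures if the coupling is below a threshold. It is also positive at low and at high temperature for every coupling. The negative values in the literature are traced either to a branch of the phase that discards the surface plasmons, or to a subtraction.

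## I. Introduction

The entropy of the Casimir interaction between two bodies can be negative. This happens for dissipative metal plates [1], and also for perfect conductors in the sphere-plate and sphere-sphere geometries [2–4]. Since the interaction entropy is only part of the whole, it is natural to ask whether the self-entropies restore a positive total.

Li, Milton, Kalauni, and Parashar [5] took up this question for a single flat $\delta$-function plate with plasma dispersion. They obtained closed forms for a negative transverse electric (TE) and a positive transverse magnetic (TM) contribution. Asymptotic expansions and graphs showed the sum to be positive, and to vanish for the perfect conductor. Bordag [6] treated the same sheet at real frequencies and isolated the contribution of its surface plasmon.

Later work on curved sheets pointed the other way. Milton *et al.* [7,8] found a negative self-entropy for the weakly coupled spherical shell, and Li *et al.* [9] confirmed this with the Abel-Plana formula. Bordag and Kirsten [10] also found negative values, after subtracting terms that grow with temperature. The perfectly conducting shell was known to have positive entropy at low and at high temperature [11]. We know of no result that fixes the sign of the total entropy at all temperatures for several plasma sheets or for general shapes.

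In this paper, $S$ denotes the entropy of the field and the sheets, less that of free radiation. It contains all self-entropies and interaction entropies, and no powers of the temperature $T$ are subtracted. With $\lambda_0$ the plasma coupling, we establish the following.

1. $S$ does not increase when the coupling of any sheet is increased.

2. For any finite number of parallel sheets, with arbitrary couplings and separations, $S>0$ at all $T>0$.

3. For the spherical shell, $S>0$ at all $\lambda_0>0$ and $T>0$.

4. Let $\Sigma$ be a finite union of disjoint smooth closed surfaces, with total area $A$ and coupling $\lambda_0$. There is a $\lambda_c(\Sigma)>0$ such that $S>0$ at all $T>0$ whenever $\lambda_0<\lambda_c$. Moreover, for every $\lambda_0$,
$$
\liminf_{T\to0}\frac{S}{T^3}\ge\frac{4\pi^3}{45}\operatorname{tr}\boldsymbol\alpha>0,
\qquad
S\sim\frac{120\,\zeta(5)\,A}{\pi\lambda_0^2}\,T^4\quad(T\to\infty),
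\tag{1.1}
$$
where $\boldsymbol\alpha$ is the static electric polarizability of $\Sigma$.

The entropy is expressed as a count of modes in Sec. II, from which the first statement follows. The strong coupling limit of the planar and spherical geometries is treated in Sec. III, and finite coupling in Sec. IV. Section V deals with arbitrary shapes. The disagreement with Refs. [7–10] is explained in Sec. VI, and Sec. VII concludes. Two auxiliary results are proved in the appendices.

We set $\hbar=c=k_B=1$. Fields are in Heaviside-Lorentz units, while $\boldsymbol\alpha$ is Gaussian, as in Ref. [5].

## II. Electromagnetic $\delta$-function sheets

### A. Free energy and entropy

Let the surface $\Sigma$ carry the tangential potential $\mathbf V=\lambda\,\delta_\Sigma$, with $\lambda=\lambda_0/\zeta^2$ at imaginary frequency $\zeta$. The coupling $\lambda_0>0$ is an inverse length and may differ from sheet to sheet. The free energy is [5]
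$$
F=\frac T2\sum_{m=-\infty}^\infty\operatorname{Tr}\ln(\mathbf 1-\boldsymbol\Gamma_0\mathbf V),
\qquad \zeta=2\pi|m|T .
\tag{2.1}
$$
The trace may be taken over tangential currents $\mathbf j$ on $\Sigma$. On these, $\det(\mathbf 1-\boldsymbol\Gamma_0\mathbf V)=\det(\lambda_0M)$, where
$$
\langle\mathbf j,M\mathbf j\rangle=\int dA\,\frac{|\mathbf j|^2}{\lambda_0}
+\iint dA\,dA'\left[\mathbf j^*\cdot\mathbf j'+\frac{\varrho^*\varrho'}{\zeta^2}\right]\frac{e^{-\zeta R}}{4\pi R}.
\tag{2.2}
$$
Here $\varrho=\boldsymbol\nabla_\Sigma\cdot\mathbf j$ and $R=|\mathbf r-\mathbf r'|$. In terms of $\tilde{\mathbf j}(\mathbf k)=\int dA\,\mathbf j\,e^{-i\mathbf k\cdot\mathbf r}$, the double integral is
$$
\int\frac{d^3k}{(2\pi)^3}\left[\frac{|\hat{\mathbf k}\times\tilde{\mathbf j}|^2}{k^2+\zeta^2}+\frac{|\hat{\mathbf k}\cdot\tilde{\mathbf j}|^2}{\zeta^2}\right].
\tag{2.3}
$$
Put $\zeta=-i\omega$ and $M=X+iY$, with $X$ and $Y$ Hermitian. Equation (2.3) shows that $M>0$ for $\zeta>0$, and that $Y>0$ for $\omega$ in the open first quadrant. Both properties hold also at $1/\lambda_0=0$.

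We regulate by restricting the currents to a finite-dimensional space $W$, so that $M$ becomes a matrix. If the map $\mathbf j\mapsto\varrho$ has rank $q$ on $W$, then $\det M$ has a pole of order $2q$ at $\zeta=0$. The determinant that enters the free energy is
$$
\Delta(\zeta)=\zeta^{2q}\det M(\zeta).
\tag{2.4}
$$
The factor $\zeta^{2q}$ is the determinant of the $q$ longitudinal degrees of freedom of the charged fluid. The same factor is supplied in Ref. [5], where it is a contact term annihilated by point splitting, and in Ref. [9]. Constant factors in $\Delta$ have no thermal part and will be ignored.

The function $\Delta$ has no zeros for $\operatorname{Re}\zeta>0$. Thus $\ln\Delta$ has a unique analytic branch there that is real for $\zeta>0$. We define
$$
N(\omega)=-\frac1\pi\operatorname{Im}\ln\Delta(-i\omega+0),\qquad\omega>0 .
\tag{2.5}
$$
The imaginary part of $\ln\Delta$ is bounded, by Eq. (2.8) below, so it determines $\ln\Delta$ through the dispersion relation
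$$
\ln\frac{\Delta(\zeta)}{\Delta(\zeta_0)}=\int_0^\infty d\omega\,N(\omega)\left[\frac{2\omega}{\omega^2+\zeta_0^2}-\frac{2\omega}{\omega^2+\zeta^2}\right].
\tag{2.6}
$$
An oscillator, $\Delta=\zeta^2+\omega_0^2$, has $N$ equal to a unit step at $\omega_0$. Equation (2.6) therefore represents the system as a superposition of oscillators, with $N(\omega)$ counting the modes gained below $\omega$. The Matsubara sum gives the thermal free energy $-\int_0^\infty d\omega\,N/(e^{\omega/T}-1)$, and hence
$$
S=\int_0^\infty d\omega\,N(\omega)\,w(\omega),\qquad
w(\omega)=\frac{\omega}{4T^2\sinh^2(\omega/2T)}>0 .
\tag{2.7}
$$
This is the usual phase-shift formula [10,11], integrated by parts.

### B. Counting the modes

Let $n_-(H)$ be the number of negative eigenvalues of a Hermitian matrix $H$. Except at the isolated frequencies where $\det M=0$,
$$
N=q-\theta,\qquad
\theta=\frac1\pi\int_{-\infty}^\infty\frac{dt}{1+t^2}\,n_-(X+tY).
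\tag{2.8}
$$
This is a finite-dimensional form of Pushnitski's representation of the spectral shift function [12]. A proof is given in Appendix A. Since $n_-$ obeys the min-max principle, three rules follow.

**Rule 1.** $N$ does not increase when $\lambda_0$ is increased anywhere on $\Sigma$, up to and including $\lambda_0=\infty$. Indeed, $X$ decreases and $Y$ is unchanged.

**Rule 2.** Adjoining one current to $W$ cannot raise $N$ if $q$ is unchanged, and cannot lower $N$ if $q$ grows by one. Indeed, $n_-$ grows by 0 or 1.

**Rule 3.** Let $b>0$. Then
$$
\begin{aligned}
\theta&\le d+\frac{\operatorname{Tr}Y}{\pi b}&&\text{if $X\ge b$ on a subspace of codimension $d$},\\
\theta&\ge d-\frac{\operatorname{Tr}Y}{\pi b}&&\text{if $X\le-b$ on a subspace of dimension $d$}.
\end{aligned}
\tag{2.9}
$$
To see this, restrict to the subspace and replace $X$ by $\pm b$. Each eigenvalue $y\ge0$ of the restricted $Y$ then changes the integral by $\pm\pi^{-1}\arctan(y/b)$, and $\arctan(y/b)\le y/b$.

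### C. Removal of the regulator

For parallel planes, $W$ consists of the currents with a given in-plane wavevector $\mathbf k$. The resulting $N(\omega,k)$ is integrated with $d^2k/(2\pi)^2$, and extensive quantities are per unit area.

For compact $\Sigma$, the currents split orthogonally into transverse (divergence-free) and longitudinal (gradient) parts. For the former we use any orthonormal basis of smooth real fields. For the latter we use the real orthonormal eigenfunctions $\mathbf j_i$ of the Coulomb energy,
$$
\langle\mathbf j,C\mathbf j\rangle=\iint dA\,dA'\,\frac{\varrho^*\varrho'}{4\pi R},
\qquad C\mathbf j_i=c_i\mathbf j_i,\qquad 0<c_1\le c_2\le\cdots .
\tag{2.10}
$$
These are the nonretarded plasmons, with frequencies $\sqrt{\lambda_0c_i}$. Let $N_{n,q}$ refer to the span of the first $n$ transverse and the first $q$ longitudinal modes, and set
$$
N=\lim_{q\to\infty}\lim_{n\to\infty}N_{n,q}.
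\tag{2.11}
$$
Both limits are monotone by Rule 2, and we show in Sec. V A that $N$ and $S$ are finite. For a sphere this is the usual sum over partial waves.

The spaces $W$ do not depend on the coupling, so Rule 1 survives these limits. Since $w>0$, we have our first result:
$$
S(\lambda_0,T)\ge S(\lambda_0',T)\quad\text{whenever }\lambda_0\le\lambda_0'\text{ on }\Sigma .
\tag{2.12}
$$

## III. Strong Coupling Limit

For perfect conductors $N$ can change sign, and it is better to work with its Laplace transform. Expanding $w$ in exponentials gives
$$
S=-\frac1{T^2}\sum_{m=1}^\infty m\,u'(m/T),\qquad
u(\tau)=\int_0^\infty d\omega\,N(\omega)e^{-\tau\omega}.
\tag{3.1}
$$
The entropy is thus positive at all temperatures if $u'<0$.

### A. Parallel plates

Take $n$ sheets at $z_1<\dots<z_n$, with couplings $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ and gaps $a_i=z_{i+1}-z_i$. Currents perpendicular and parallel to $\mathbf k$ decouple. We have $q=n$, and the two blocks of $M$ are
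$$
M^{\rm TE}=\Lambda^{-1}+G,\qquad
M^{\rm TM}=\Lambda^{-1}+\frac{\kappa^2}{\zeta^2}G,\qquad
G_{ii'}=\frac{e^{-\kappa|z_i-z_{i'}|}}{2\kappa},
\tag{3.2}
$$
with $\kappa=\sqrt{k^2+\zeta^2}$. At $\Lambda^{-1}=0$,
$$
\Delta=\kappa^{2n}(\det G)^2=4^{-n}\prod_{i=1}^{n-1}\left(1-e^{-2\kappa a_i}\right)^2 .
\tag{3.3}
$$
The gaps therefore contribute additively. For $k>\omega$ the phase vanishes. For $k<\omega$, put $p=\sqrt{\omega^2-k^2}$. A gap $a$ then contributes the sawtooth function
$$
N(\omega,k)=-\frac2\pi\arg\left(1-e^{2ipa}\right)=\frac2\pi\sum_{r=1}^\infty\frac{\sin2rpa}{r}.
\tag{3.4}
$$
Integrating over $\mathbf k$ and taking the Laplace transform, we find
$$
u(\tau)=\frac1{\pi^2\tau}\sum_{r=1}^\infty\frac1r\int_0^\infty dp\,p\,e^{-\tau p}\sin2rpa
=\frac{4a}{\pi^2}\sum_{r=1}^\infty\frac1{(\tau^2+4r^2a^2)^2}.
\tag{3.5}
$$
Equation (3.1) now gives the known image sum for two ideal mirrors [13],
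$$
S_2(a,T)=\frac{16aT^3}{\pi^2}\sum_{m,r=1}^\infty\frac{m^2}{(m^2+4r^2a^2T^2)^3}>0 .
\tag{3.6}
$$

### B. Spherical shell

On a sphere of radius $a$, $M$ is diagonal in the vector spherical harmonics. For $l\ge1$ its eigenvalues, each of multiplicity $2l+1$, are [7,10]
$$
M_l^{\rm TE}=\frac1{\lambda_0}+\frac{s_l(x)e_l(x)}{\zeta},\qquad
M_l^{\rm TM}=\frac1{\lambda_0}-\frac{s_l'(x)e_l'(x)}{\zeta},\qquad x=\zeta a .
\tag{3.7}
$$
Here $s_l$ and $e_l$ are the modified Riccati-Bessel functions, with $s_l'e_l-s_le_l'=1$. We pair one TE mode with one TM mode, so that $q=1$. At $1/\lambda_0=0$ this gives the determinant of Ref. [11],
$$
\Delta_l=-s_le_ls_l'e_l'=\tfrac14\left(1-\sigma_l^2\right),\qquad\sigma_l=(s_le_l)' .
\tag{3.8}
$$
We need the sign of the corresponding entropy at every temperature. For the rest of this subsection we set $a=1$.

The quantity $s_le_l/x$ is the eigenvalue of the kernel $e^{-xR}/4\pi R$ on the spherical harmonics of degree $l$. Insert
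$$
\frac{e^{-xR}}R=\frac2\pi\int_0^\infty d\tau\,\frac{\cos x\tau}{R^2+\tau^2},\qquad R^2=2-2y,
$$
where $y$ is the cosine of the angle between the two points. Neumann's formula $Q_l(z)=\frac12\int_{-1}^1dy\,P_l(y)/(z-y)$ then yields
$$
\frac{s_le_l}{x}=\frac1\pi\int_0^\infty d\tau\,Q\cos x\tau,\qquad Q=Q_l(1+\tau^2/2).
\tag{3.9}
$$
The Legendre function $Q$ is positive and strictly decreasing for $\tau>0$. It behaves as $-\ln\tau$ at the origin and falls off as $\tau^{-2l-2}$. We multiply Eq. (3.9) by $x$, integrate by parts, and differentiate in $x$. With $D=\tau\,d/d\tau$, the result is
$$
\sigma_l(x)=\int_{-\infty}^\infty d\tau\,f(\tau)\cos x\tau,\qquad f=-\frac{DQ}{2\pi}>0,
\tag{3.10}
$$
where $f$ is even and bounded. Its integral is $\sigma_l(0)=1/(2l+1)<1$.

In the variable $\tau$, Legendre's equation reads
$$
\left(1+\frac{\tau^2}4\right)D^2Q=l(l+1)\tau^2Q-\frac{\tau^2}2DQ .
\tag{3.11}
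$$
The right side is positive, so $f'(\tau)<0$ for $\tau>0$.

Convolution preserves this property, as observed by Wintner [14]. If $h$ is even, bounded, continuous, and nonincreasing in $|\tau|$, then
$$
(f*h)'(\tau)=\int_0^\infty dy\,f'(y)\,[h(\tau-y)-h(\tau+y)]\le0,\qquad\tau>0,
\tag{3.12}
$$
and the inequality is strict for $h=f$. Expanding the logarithm, we have
$$
-\ln(1-\sigma_l^2)=\int_{-\infty}^\infty d\tau\,U(\tau)\cos x\tau,\qquad
U=\sum_{r=1}^\infty\frac{f^{*2r}}r ,
\tag{3.13}
$$
where $f^{*2r}$ is the $2r$-fold convolution. The function $U$ is integrable, and $U-f*f$ is nonincreasing for $\tau>0$.

It remains to identify $U$ with $u$. The phase of $\Delta_l$ is bounded, and it is $O(\omega)$ at the origin because $\Delta_l$ is analytic and nonzero there. We may therefore put $\zeta_0=0$ in Eq. (2.6), which becomes
$$
\ln\frac{\Delta_l(\zeta)}{\Delta_l(0)}=2\int_0^\infty d\tau\,(1-\cos\zeta\tau)\,u(\tau).
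\tag{3.14}
$$
Equation (3.13) gives the same formula with $U$ in place of $u$. A second difference in $\zeta$, with step $\eta$, produces the cosine transform of the integrable function $(1-\cos\eta\tau)(u-U)$. This transform vanishes for every $\eta$, so $u=U$.

Consequently $u'\le(f*f)'<0$. By Eq. (3.1), each TE-TM pair has positive entropy at strong coupling:
$$
S_l(\infty,T)>0\qquad(l\ge1,\ T>0).
\tag{3.15}
$$

## IV. Finite Coupling Behaviors

### A. Parallel sheets

We first check convergence. Let $a$ be the smallest gap. For real $\kappa$, the matrix $G^{-1}$ is tridiagonal with absolute row sums at most $2\kappa\coth(\kappa a/2)$. Hence $G\ge\tanh(\kappa a/2)/2\kappa$.

For $k>\omega$ we have $M^{\rm TE}>0$. We also have $M^{\rm TM}<0$ once $\kappa\tanh(\kappa a/2)>2\omega^2/\min_i\lambda_i$, and then $N(\omega,k)=0$. Since $|N(\omega,k)|\le n$, it follows that $|N(\omega)|\le\text{const}\,(\omega^2+\omega^4)$. The entropy is therefore finite.

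For one sheet, Eq. (3.2) gives
$$
N(\omega)=\frac{\omega^4}{\pi\lambda_0^2}+\frac1{2\pi^2}\int_0^\omega dp\,p\left[\arctan\frac{2p}{\lambda_0}+\arctan\frac{2\omega^2}{\lambda_0p}\right].
\tag{4.1}
$$
The first term comes from the evanescent region $0<\kappa<2\omega^2/\lambda_0$. The two limits of the entropy are $16\pi^2T^3/45\lambda_0$ for $T\ll\lambda_0$ and $120\zeta(5)T^4/\pi\lambda_0^2$ for $T\gg\lambda_0$. Both agree with the sum of the TE and TM results of Ref. [5]. Equation (4.1) is positive and increasing in $\omega$, so the entropy and the specific heat of a single sheet are positive at all temperatures.

For $n\ge2$, we apply Rule 1 at each $\mathbf k$ and use Sec. III A:
$$
S(\lambda_1,\dots,\lambda_n;T)\ \ge\ \sum_{i=1}^{n-1}S_2(a_i,T)\ >\ 0 .
\tag{4.2}
$$
This proves the second statement of the Introduction. By dominated convergence, the bound is approached as all couplings tend to infinity, so it is the best bound independent of the couplings.

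### B. Spherical shell

Rule 1 applied to each pair in Eq. (3.7) gives $S_l(\lambda_0,T)\ge S_l(\infty,T)$. The TE terms of $N$ are all nonpositive, and the TM terms are all nonnegative. The bounds of Sec. V A show that each of the two series gives a finite entropy, so the terms may be paired. With Eq. (3.15),
$$
S(\lambda_0,T)=\sum_{l=1}^\infty(2l+1)S_l(\lambda_0,T)\ \ge\ \sum_{l=1}^\infty(2l+1)S_l(\infty,T)\ >\ 0 .
\tag{4.3}
$$
This proves the third statement, and shows that positivity holds separately for each $l$. The lower bound is the entropy of the perfectly conducting shell, which is again approached as $\lambda_0\to\infty$.

As a check, the known low-temperature limit [8,10],
$$
S\sim\frac4{15}(\pi aT)^3\,\frac{6+\lambda_0a}{3+\lambda_0a},
\tag{4.4}
$$
decreases with $\lambda_0$ toward the perfect-conductor value.

## V. Sheets of Arbitrary Shape

Now let $\Sigma$ be a finite union of disjoint smooth closed surfaces, with a common coupling $\lambda_0$. All lower bounds below are uniform in the number $n$ of transverse modes.

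### A. Plasmon bounds and high temperature

At real frequency, we separate the Coulomb energy from the charge term of Eq. (2.2) and integrate the remainder by parts. This gives
$$
X=\frac1{\lambda_0}+B(\omega)-\frac C{\omega^2},
\tag{5.1}
$$
where $B$ is the tangential part of the kernel
$$
\frac{\cos\omega R}{4\pi R}\,\mathbf 1+\frac1{\omega^2}\boldsymbol{\nabla\nabla}\frac{\cos\omega R-1}{4\pi R}
=\frac{(\cos\omega R-h)(\mathbf 1-\hat{\mathbf R}\hat{\mathbf R})+2h\,\hat{\mathbf R}\hat{\mathbf R}}{4\pi R},
\tag{5.2}
$$
with $h=\int_0^1ds\,s\cos(s\omega R)$.

Since $|h|\le\frac12$, the norm of this kernel is at most $3/8\pi R$ at every frequency. Let $K$ be the operator on $\Sigma$ with kernel $1/4\pi R$. Then
$$
\|B\|\le\tfrac32\|K\|,\qquad
\operatorname{Tr}B^4\le b_4\equiv2\left(\tfrac32\right)^4\operatorname{Tr}K^4 .
\tag{5.3}
$$
The last trace is finite because the kernel of $K^2$ has only a logarithmic singularity. Also, $B(\omega)=B(0)+O(\omega)$ in norm, and on transverse currents the form of $B(0)$ is that of $K$, which is nonnegative.

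The imaginary part follows from Eq. (2.3):
$$
Y=Z^\dagger Z,\qquad
(Z\mathbf j)(\hat{\mathbf k})=\frac{\sqrt\omega}{4\pi}\,\hat{\mathbf k}\times\tilde{\mathbf j}(\omega\hat{\mathbf k}),\qquad
\operatorname{Tr}Y\le\frac{A\omega}{3\pi}.
\tag{5.4}
$$
Here $Z$ maps currents to square-integrable functions on the unit sphere. The trace over all tangential currents equals $A\omega/3\pi$.

On longitudinal currents, $C$ is unitarily equivalent to $(-\nabla_\Sigma^2)^{1/2}K(-\nabla_\Sigma^2)^{1/2}$, acting on functions with zero mean on each component. This is an elliptic operator of first order with principal symbol $|\mathbf k|/2$. Weyl's law [15] therefore gives
$$
\nu(c)\equiv\#\{i:c_i\le c\}\sim\frac{Ac^2}\pi,\qquad c\to\infty .
\tag{5.5}
$$

Fix $0<\epsilon<\frac12$. By Eq. (5.3), at most $d=\lfloor b_4(\lambda_0/\epsilon)^4\rfloor$ eigenvalues of $B$ exceed $\epsilon/\lambda_0$ in magnitude.

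For a lower bound on $N$, keep the transverse modes and only those plasmons with $c_i\le(1-2\epsilon)\omega^2/\lambda_0$. By Rule 2 this cannot raise $N$. On this space, $X\ge\epsilon/\lambda_0$ on a subspace of codimension at most $d$.

For an upper bound, discard the transverse modes, which cannot lower $N$. On the span of the plasmons with $c_i>(1+2\epsilon)\omega^2/\lambda_0$, we have $X\le-\epsilon/\lambda_0$ on a subspace of codimension at most $d$.

Rule 3 now gives
$$
\nu\!\left(\frac{(1-2\epsilon)\omega^2}{\lambda_0}\right)-d-\frac{\lambda_0A\omega}{3\pi^2\epsilon}
\ \le\ N(\omega)\ \le\
\nu\!\left(\frac{(1+2\epsilon)\omega^2}{\lambda_0}\right)+d+\frac{\lambda_0A\omega}{3\pi^2\epsilon}.
\tag{5.6}
$$
The same argument gives $N_{n,0}\ge-d-\lambda_0A\omega/3\pi^2\epsilon$, and shows that $N_{0,q}$ obeys the upper bound.

For small $\omega$, we have $X\ge1/2\lambda_0$ on transverse currents and $X\le-1/\lambda_0$ on longitudinal ones. Since $N_{n,0}\le N_{n,q}\le N_{0,q}$, Rule 3 gives $|N_{n,q}|\le\text{const}\cdot\omega$ there. The limits (2.11) and the integral (2.7) are therefore finite, and they commute by dominated convergence.

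We insert Eqs. (5.5) and (5.6) in Eq. (2.7), using
$$
\int_0^\infty d\omega\,\omega^4w=120\zeta(5)T^4,\qquad
\int_0^\infty d\omega\,\omega\,w=\frac{\pi^2T}3 .
$$
The term $d$ is needed only above a fixed frequency, so it contributes $O(\ln T)$. Letting $\epsilon\to0$ at the end, we obtain
$$
S\sim\frac{120\,\zeta(5)\,A}{\pi\lambda_0^2}\,T^4 .
\tag{5.7}
$$
This holds as $T\to\infty$ at fixed $\lambda_0$. It also holds as $\lambda_0\to0$ at fixed $T$, since then $d=0$.

### B. Weak coupling

We now show that, for small enough $\lambda_0$, $N(\omega)>0$ at every frequency. Take $\epsilon=\frac14$, and take $\lambda_0$ so small that $d=0$. Then $\|B\|\le1/4\lambda_0$.

Suppose first that $\omega^2\ge2\lambda_0c_1$. By Eq. (5.5), there is a $\gamma>0$ such that $\nu(c)\ge\gamma\sqrt c$ for all $c\ge c_1$. Equation (5.6) gives
$$
N(\omega)\ge\omega\left(\frac\gamma{\sqrt{2\lambda_0}}-\frac{4\lambda_0A}{3\pi^2}\right),
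\tag{5.8}
$$
which is positive for small $\lambda_0$.

Next suppose that $\omega^2<2\lambda_0c_1$, so that $\omega$ is itself small. Here we compare the electric dipole radiation of one plasmon with the radiation of all the transverse currents.

Let $\mathbf p_i=\int dA\,\mathbf j_i$. The three fields $\boldsymbol\nabla_\Sigma x$, $\boldsymbol\nabla_\Sigma y$, $\boldsymbol\nabla_\Sigma z$ are longitudinal, so Parseval's identity gives $\sum_i|\mathbf p_i|^2=2A$. We may therefore choose a plasmon $\mathbf j_*$, with eigenvalue $c_*$, whose moment $\mathbf p_*$ is nonzero. For small $\omega$,
$$
\|Z\mathbf j_*\|^2=\frac{\omega|\mathbf p_*|^2}{6\pi}\,[1+O(\omega)]\ge\frac{\omega|\mathbf p_*|^2}{12\pi}.
\tag{5.9}
$$
A transverse current has zero integral, so in its Fourier transform we may replace $e^{-i\mathbf k\cdot\mathbf r}$ by $e^{-i\mathbf k\cdot\mathbf r}-1$. The trace of $Y$ over transverse currents is thus bounded by
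$$
\operatorname{Tr}_\perp Y\le I\omega^3,\qquad I=\frac1{2\pi}\int dA\,r^2 .
\tag{5.10}
$$

By Rule 2, it suffices to let $W$ be spanned by $\mathbf j_*$ and $n$ transverse modes. Write $\mathbf j=\mathbf j_\perp+\xi\,\mathbf j_*$, and use $\|Z\mathbf j\|^2\ge\frac12|\xi|^2\|Z\mathbf j_*\|^2-\|Z\mathbf j_\perp\|^2$. For $t>0$,
$$
\langle\mathbf j,(X+tY)\mathbf j\rangle\ge\left(\frac3{4\lambda_0}-tI\omega^3\right)\|\mathbf j_\perp\|^2+\left(\frac{t\omega|\mathbf p_*|^2}{24\pi}-\frac{c_*}{\omega^2}\right)|\xi|^2 .
\tag{5.11}
$$
At $t_*=24\pi c_*/(|\mathbf p_*|^2\omega^3)$ the right side is nonnegative, provided that $\lambda_0\le|\mathbf p_*|^2/(32\pi c_*I)$. Because $Y\ge0$, we then have $n_-(X+tY)=0$ for all $t\ge t_*$.

For $t<t_*$, the count $n_-$ exceeds its value on the transverse modes by at most one. The integral of that transverse value is at most $4\lambda_0I\omega^3/3\pi$, by Rule 3 and Eq. (5.10). Since $q=1$, Eq. (2.8) gives
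$$
N(\omega)\ge\frac1\pi\arctan\frac{|\mathbf p_*|^2\omega^3}{24\pi c_*}-\frac{4\lambda_0I\omega^3}{3\pi}.
\tag{5.12}
$$
For small $\lambda_0$, this is positive throughout $0<\omega^2<2\lambda_0c_1$.

Every smallness condition used here involves $\Sigma$ alone. Hence there is a $\lambda_c(\Sigma)>0$ such that
$$
S(\lambda_0,T)>0\qquad\text{for all }T>0\text{ and }\lambda_0<\lambda_c(\Sigma).
\tag{5.13}
$$

### C. Low temperature

Now let $\lambda_0$ be arbitrary, and fix $q$. Rescale the longitudinal basis currents by a factor $\omega$, which leaves $n_-(X+tY)$ unchanged. Uniformly in $n$, we then have
$$
X=X_0+O(\omega),\qquad X_0=\left(\frac1{\lambda_0}+K\right)\oplus(-C),
\tag{5.14}
$$
$$
Z=\omega^{3/2}\,[Z_0+O(\omega)],\qquad
Z_0\mathbf j=\frac1{4\pi}\,\hat{\mathbf k}\times\left(\mathbf p-i\boldsymbol\mu\times\hat{\mathbf k}\right).
\tag{5.15}
$$
The first error is in operator norm and the second is in Hilbert-Schmidt norm. The vector $\mathbf p$ is the integral of the longitudinal part of $\mathbf j$, and $\boldsymbol\mu=\frac12\int dA\,\mathbf r\times\mathbf j_\perp$ is the magnetic moment of the transverse part. The angular integration gives $\|Z_0\mathbf j\|^2=(|\mathbf p|^2+|\boldsymbol\mu|^2)/6\pi$.

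For small $\omega$, $X$ has a uniformly bounded inverse and exactly $q$ negative eigenvalues. We follow the phase of
$$
\det(X+isY)=\det X\,\det\left(1+isZX^{-1}Z^\dagger\right)
$$
from $s=0$ to $s=1$, and find
$$
N_{n,q}=-\frac1\pi\operatorname{Tr}\arctan\left(ZX^{-1}Z^\dagger\right)
=\frac{\omega^3}{6\pi^2}\left(\mathcal P_q-\mathcal M_n\right)+O(\omega^4).
\tag{5.16}
$$
The electric and magnetic terms are
$$
\mathcal P_q=\sum_{i\le q}\frac{|\mathbf p_i|^2}{c_i},\qquad
\mathcal M_n=\sum_{\mathbf e}\max_{\mathbf j_\perp}\left[2\,\mathbf e\cdot\boldsymbol\mu-\left\langle\mathbf j_\perp,\left(\frac1{\lambda_0}+K\right)\mathbf j_\perp\right\rangle\right].
\tag{5.17}
$$
Here $\mathbf e$ runs over three orthonormal directions, and the maximum is over real combinations of the $n$ transverse modes.

As $q\to\infty$, $\mathcal P_q$ increases to $\mathcal P=4\pi\operatorname{tr}\boldsymbol\alpha>0$, where each component of $\Sigma$ is kept neutral. Appendix B shows that $\mathcal M_n\le\mathcal P/2$. Since $N\ge\lim_nN_{n,q}$ for every $q$,
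$$
\liminf_{\omega\to0}\frac{N(\omega)}{\omega^3}\ge\frac{\mathcal P}{12\pi^2}.
\tag{5.18}
$$
By Eq. (5.6), frequencies above any fixed value contribute to $S$ only exponentially small terms as $T\to0$. Using $\int_0^\infty d\omega\,\omega^3w=4\pi^4T^3/15$, we arrive at
$$
\liminf_{T\to0}\frac S{T^3}\ge\frac{4\pi^3}{45}\operatorname{tr}\boldsymbol\alpha .
\tag{5.19}
$$
Together with Eqs. (5.7) and (5.13), this proves the fourth statement. The constant in Eq. (5.19) is optimal, as is seen from Eq. (4.4) with $\operatorname{tr}\boldsymbol\alpha=3a^3$ and $\lambda_0\to\infty$. By Eq. (2.12), the bounds (5.13) and (5.19) extend to unequal couplings, with $\lambda_0$ the largest of them.

## VI. Discussion

Equation (4.3) contradicts the negative self-entropy reported in Refs. [7–9]. The difference is easiest to locate in Ref. [9], which applies the Abel-Plana formula to the same TM determinant, $\zeta^2M_l^{\rm TM}$. That formula requires the boundary value of the analytic logarithm, which gives $0\le N_l^{\rm TM}\le1$. Reference [9] instead takes the phase to be an arctangent in $(-\pi/2,\pi/2]$. This lowers $N_l^{\rm TM}$ by one wherever $\operatorname{Re}M_l^{\rm TM}>0$. The entropy $\bar S$ obtained with that branch therefore differs from ours by
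$$
S-\bar S=\sum_{l=1}^\infty(2l+1)\int_{\operatorname{Re}M_l^{\rm TM}>0}d\omega\,w(\omega).
\tag{6.1}
$$

For the sphere, $\|K\|=a$ and $c_l=l(l+1)/[(2l+1)a]$. By Eqs. (5.1) and (5.3), at weak coupling the domain of integration is $\omega>\omega_l[1+O(\lambda_0a)]$, where $\omega_l=\sqrt{\lambda_0c_l}$ are the plasmon frequencies of the shell [16]. Each integral in Eq. (6.1) is then the entropy of one plasmon oscillator. The principal branch thus removes the whole plasmon entropy, whose leading term is $480\zeta(5)a^2T^4/\lambda_0^2$, and leaves a negative remainder of first order in $\lambda_0$.

One reason given in Ref. [9] for this branch is that the free energy should vanish at zero coupling. But as $\lambda_0\to0$ the plasmons become soft and do not disappear. The flat-sheet entropy of Ref. [5] itself grows as $\lambda_0^{-2}$, and Eq. (5.7) shows that every closed sheet has the same leading entropy per unit area.

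Bordag and Kirsten [10] keep the plasmon resonances, and they note that the limit of zero coupling is singular. Their entropy before subtraction is our $S$. Their negative values refer to $S$ minus terms in $T^2$ and $T$, so they do not conflict with Eq. (4.3). However, the high-temperature expansion from which those terms are taken lacks the leading term (5.7), which Bordag [6] does retain for the plane.

We have not proved positivity for arbitrary shapes at strong coupling and intermediate temperature, and it is probably false there. For a perfectly conducting closed shell of genus $g$, Balian and Duplantier [11] found $S\sim\mathcal C\ln T$ at high temperature, with
$$
\mathcal C=\frac1{32\pi}\int dA\,(3H^2-K_G)-g ,
\tag{6.2}
$$
where $H$ and $K_G$ are the mean and Gaussian curvatures. A torus whose radii are in the ratio $\sqrt2$ has $\mathcal C=3\pi/16-1<0$. This suggests that the restriction on the coupling in Eq. (5.13) cannot be dropped for all shapes.

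## VII. Conclusions

The entropy of plasma sheets can only decrease as the coupling grows, so weak coupling is the regime most favorable to a positive entropy. The positivity found in Ref. [5] for one flat sheet extends to the total entropy of any finite stack of sheets and to the spherical shell, at all couplings and temperatures. It also extends to any finite collection of smooth closed sheets at weak coupling, at low temperature, and at high temperature. In all these cases, the self-entropies outweigh any negative interaction entropy.

Our arguments concern the lossless plasma model. The divergence found in Ref. [5] for the Drude model is not addressed here. It also remains to determine which shapes have positive entropy at all temperatures in the perfectly conducting limit. By Rule 1, that limit decides the sign for all couplings at once.

## Appendix A: The Counting Formula

Consider invertible matrices $M=X+iY$ with $Y\ge0$, and define $\theta(M)$ by the integral in Eq. (2.8).

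The polynomial $\det(X+tY)$ is nonzero at $t=i$, so it has finitely many real roots. At every other real $t$, $n_-(X+tY)$ is unchanged by small variations of $M$. Dominated convergence shows that $\theta$ is continuous in $M$.

Suppose $Y>0$, and let $x_i$ be the eigenvalues of $Y^{-1/2}XY^{-1/2}$. Then $\det M=\det Y\prod_i(x_i+i)$. By Sylvester's law of inertia,
$$
\pi\theta=\sum_i\int_{-\infty}^{-x_i}\frac{dt}{1+t^2}=\sum_i\arg(x_i+i).
\tag{A1}
$$
Thus $\pi\theta$ is a continuous branch of $\arg\det M$, and this remains true for $Y\ge0$ by continuity. It vanishes when $M>0$, that is, for $\zeta>0$, so it is the branch required in Eq. (2.5). The factor $\zeta^{2q}$ has phase $-\pi q$ at $\zeta=-i\omega$, and Eq. (2.8) follows.

## Appendix B: Electric and Magnetic Polarizabilities

Variational comparisons of these tensors go back to Schiffer and Szegő [17]. We make no claim of novelty for the inequality needed here, and prove it for completeness.

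For each direction $\mathbf e$, consider the longitudinal current
$$
\sum_i\frac{\mathbf e\cdot\mathbf p_i}{c_i}\,\mathbf j_i=C^{-1}\boldsymbol\nabla_\Sigma(\mathbf e\cdot\mathbf r),
$$
and let $\phi_{\mathbf e}$ be the Coulomb potential of the charge density $-\varrho$ belonging to it. On each component of $\Sigma$, $\phi_{\mathbf e}$ equals $\mathbf e\cdot\mathbf r$ plus a constant. Collect the three potentials into a vector $\boldsymbol\phi$. Their electrostatic energies give
$$
\int d^3r\,|\boldsymbol\nabla\boldsymbol\phi|^2=\sum_i\frac{|\mathbf p_i|^2}{c_i}=\mathcal P .
\tag{B1}
$$

Put $\mathbf A_{\mathbf e}=\frac12\,\mathbf e\times\boldsymbol\phi$. Let $\mathbf j_\perp$ be a real transverse current with magnetostatic field $\mathbf b$, so that $\int d^3r\,|\mathbf b|^2=\langle\mathbf j_\perp,K\mathbf j_\perp\rangle$. The integral of $\mathbf j_\perp$ over each component vanishes, so the constants drop out and
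$$
\mathbf e\cdot\boldsymbol\mu=\int dA\,\mathbf A_{\mathbf e}\cdot\mathbf j_\perp=\int d^3r\,\mathbf b\cdot\boldsymbol\nabla\times\mathbf A_{\mathbf e}.
\tag{B2}
$$
Completing the square gives
$$
2\,\mathbf e\cdot\boldsymbol\mu-\langle\mathbf j_\perp,K\mathbf j_\perp\rangle\le\int d^3r\,|\boldsymbol\nabla\times\mathbf A_{\mathbf e}|^2 .
$$
Now $2\,\boldsymbol\nabla\times\mathbf A_{\mathbf e}=\mathbf e\,\boldsymbol\nabla\cdot\boldsymbol\phi-(\mathbf e\cdot\boldsymbol\nabla)\boldsymbol\phi$. Summing over $\mathbf e$, we obtain
$$
\mathcal M_n\le\frac14\int d^3r\left[(\boldsymbol\nabla\cdot\boldsymbol\phi)^2+|\boldsymbol\nabla\boldsymbol\phi|^2\right]\le\frac{\mathcal P}2 .
\tag{B3}
$$
The last step uses $|\mathbf k\cdot\tilde{\boldsymbol\phi}|^2\le k^2|\tilde{\boldsymbol\phi}|^2$ in Fourier space.
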